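\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Efficient recovery of two communities on every measurement graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of a known multigraph belong to two hidden communities. Each edge reports whether its ends are in the same community, and is wrong with a fixed probability. We give a polynomial-time procedure that recovers the communities exactly on \emph{every} multigraph, as soon as the signal-to-noise ratio is more than twice the one needed by the best estimator. On simple graphs without bottlenecks, it reaches the information-theoretic threshold itself. No spectral gap or geometry is assumed, and a monotone adversary is allowed. The proof rests on a partial recovery bound for a semidefinite relaxation, whose errors are confined to an exponentially small and well-scattered set of vertices.
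\end{abstract}

\section{Introduction}

In many clustering problems the objects have no coordinates. The data are noisy comparisons between some pairs of objects, and the statistician has little control over which pairs are compared. Haplotype phasing and image segmentation are standard examples \cite{CKST,GRSY}.

\subsection{Pairwise measurements and maximum likelihood}

Let $G=(V,E)$ be a known multigraph without loops on $n$ vertices, and let $x\in\{-1,1\}^V$ be unknown. For each edge $e=ab$ we observe
\begin{equation}\label{model}
Y_e=x_ax_b\,\zeta_e ,
\end{equation}
where the signs $\zeta_e$ are independent and $\P[\zeta_e=-1]=q\in(0,1/2)$. The noise level $q$ is fixed. We set
\[
\theta=1-2q,\qquad I=-\log\big(2\sqrt{q(1-q)}\big).
\]
This is the censored block model, also known as $\mathbb{Z}_2$-synchronization. \emph{Exact recovery} on a sequence of graphs means that $\P[\widehat x=\pm x]\to1$, uniformly in $x$. The maximum likelihood estimator maximizes $\sum_{e=ab}Y_ez_az_b$ over $z\in\{-1,1\}^V$. This optimization problem contains Max-Cut, so it is NP-hard in the worst case.

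\subsection{Random graphs and arbitrary graphs}

Efficient procedures reach the exact recovery threshold on Erd\H{o}s--R\'enyi graphs \cite{ABBS,HWX,Ban}, and on rings, lines, grids and small-world graphs \cite{CKST}. For a deterministic regular graph, the guarantee of \cite{ABBS} deteriorates with the spectral gap. On the statistical side, Chen, Suh and Goldsmith \cite{CSG} studied general graphs and bounded the threshold in terms of their cuts, using maximum likelihood. This leaves the following question, which to our knowledge was open.
\begin{quote}
\emph{Can one polynomial-time procedure reach the information-theoretic threshold, up to a constant factor, on every measurement graph?}
\end{quote}

\subsection{Our contribution}

We answer positively, with the constant $2$. For a partition $\cP$ of $V$ into $N\geq2$ non-empty parts, let $e(\cP)$ be the number of edges joining distinct parts. The relevant signal-to-noise ratio is
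\begin{equation}\label{snr}
s^2=I\cdot\min_{\cP}\frac{e(\cP)}{N\log N}.
\end{equation}
Let $\kappa$ be the size of a minimum cut. No estimator achieves exact recovery unless $\kappa\to\infty$ and $\liminf s^2\geq1/2$. We prove that exact recovery is achieved in polynomial time when $\kappa\to\infty$ and $\liminf s^2>1$.

The factor $2$ disappears in two situations. First, the procedure succeeds on all graphs with $I\kappa\geq(2+\eps)\log n$, and this is the best possible condition in terms of $\kappa$. Second, it attains the exact threshold on all simple graphs without bottlenecks, whatever their degrees. We do not obtain the exact constant for every graph.

\subsection{Connection to the literature}

Our method comes from the analysis of the relaxed $K$-means by Giraud and Verzelen \cite{GV}, itself inspired by Fei and Chen \cite{FC}. They compare the value of a semidefinite program (SDP) at its optimum and at the truth. One part of the noise is bounded in operator norm. The other part is bounded through its ordered statistics, instead of its maximum. This gives an exponentially small error in a regime where the SDP is not exact. We transfer this scheme to graphs whose spectral gap vanishes. We also need to know where the errors are, and triangle inequalities provide this information.

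The closest algorithmic work is that of Guruswami, Hsieh, Kothari and Manohar \cite{GHKM}. They decompose an arbitrary graph into expanders of polylogarithmic degree and show that the basic SDP is exact on each of them. This identifies the wrong observations outside a small fraction of the edges. Our pieces have a degree that is an arbitrarily small multiple of the logarithm, where exactness is impossible. Approximate recovery on deterministic graphs is studied in \cite{GRSY,MMV}. The robust algorithm of \cite{HHMRS} concerns the stochastic block model, where the graph is random.

Several other ingredients are borrowed. Our decomposition is a variant of those of Koml\'os and Szemer\'edi \cite{KS} and of Alev, Anari, Lau and Oveis Gharan \cite{AALO}. Short disjoint paths are obtained from successive greedy spanners \cite{ADDJS,KX}. Signs are propagated along paths by the min-sum rule of coding theory. Contracting one well-connected pair at a time goes back to Nagamochi and Ibaraki \cite{NI}.

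\subsection{Organization and notation}

Section~\ref{sec:sdp} defines the relaxation. Sections~\ref{sec:partial} and~\ref{sec:exact} state the partial and exact recovery results. Section~\ref{sec:outline} outlines the proofs, which are given in Sections~\ref{sec:p1} and~\ref{sec:p2}. The lower bound and the corollaries are proved in the appendix.

\smallskip\noindent{\bf Notation.}
In a multigraph, $w_{ab}$ is the number of edges between $a$ and $b$ (their multiplicity), $d_a$ is the degree of $a$, and $\partial S$ is the set of edges leaving $S$. We put $P_{ab}=w_{ab}/d_a$. Edges are oriented arbitrarily. For a scalar or vector function $f$ on the vertices, we write $\nabla_ef=f_a-f_b$ when $e$ goes from $a$ to $b$, and $\cE(f)=\sum_e\|\nabla_ef\|^2$. The uniform average of $f$ is $\bar f$. Unless stated otherwise, $c$ and $C$ are positive numerical constants.

\smallskip\noindent{\bf Monotone adversary.}
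All our upper bounds hold when $\zeta$ is replaced in \eqref{model} by any sign vector $\zeta'\geq\zeta$, chosen with full knowledge of $\zeta$. In particular, the edges may have unknown error probabilities $q_e\leq q$. The lower bounds are for $\zeta'=\zeta$.

\section{Relaxed maximum likelihood}\label{sec:sdp}

Let $F$ be a multigraph with $|F|$ vertices. Let $\mathcal C$ be the set of positive semidefinite matrices indexed by its vertices, with unit diagonal, such that for all $a,b,b'$
\begin{equation}\label{triangle}
|X_{ab}-X_{ab'}|\leq1-X_{bb'},\qquad |X_{ab}+X_{ab'}|\leq1+X_{bb'} .
\end{equation}
We compute, in polynomial time, a matrix $X\in\mathcal C$ that solves
\begin{equation}\label{sdp}
\max_{X\in\mathcal C}\ \sum_{e=ab}Y_eX_{ab}
\end{equation}
up to an additive error $\theta/(50|F|)$. To round it, we pick a vertex $a_0$ such that $|X_{a_0b}|\geq0.9$ for more than half of the vertices $b$, and we set $\widehat x_b=\mathrm{sign}(X_{a_0b})$. If there is no such vertex, $\widehat x$ is arbitrary.

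\section{Partial recovery on diffuse graphs}\label{sec:partial}

\subsection{Diffuse graphs}

A multigraph $F$ with at most $N^2$ vertices is \emph{$(m,\eta,N)$-diffuse} if the following conditions hold.
\begin{itemize}
\item[(D1)] All degrees lie in $[m/4,m]$, and all multiplicities are at most $\eta m/4$.
\item[(D2)] $m\big((Pf)_a-\bar f\big)^2\leq\eta^{1/3}\cE(f)$ for every vertex $a$ and every real function $f$.
\item[(D3)] $m\sum_a(f_a-\bar f)^2\leq(\log N)^6\,\cE(f)$ for every real function $f$.
\end{itemize}
By (D1), $P_{ab}\leq\eta$, hence $|F|\geq1/\eta$. By (D3), $F$ is connected. Lemma~\ref{lem:dec} below extracts such graphs from any nearly regular multigraph with small multiplicities.

\subsection{Partial recovery bound}

\begin{thm}\label{thm1}
Fix $q$, $\alpha\in(0,1]$ and $0<\beta\leq\theta/50$. The following holds for $\eta$ small enough in terms of these constants, and then for $N$ large enough.

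Let $m\geq\alpha\log N$ and let $F$ be $(m,\eta,N)$-diffuse. There is a random set of vertices $B$, with $\P[a\in B]\leq2e^{-c\theta^2m}$ for all $a$, and an event of probability at least $1-N^{-5}$, both depending only on $\zeta$, such that on this event:
\begin{itemize}
\item[(i)] the rounded solution of \eqref{sdp} equals $x$ outside $B$, up to a global sign;
\item[(ii)] every vertex has at most $4\beta m$ edges into $B$.
\end{itemize}
\end{thm}

The expected proportion of errors is thus at most $2e^{-c\theta^2m}+N^{-5}$. When $\alpha$ is small and $|F|\geq N$, some errors are unavoidable. The theorem shows that they cannot accumulate around any vertex, even though the normalized spectral gap may be much smaller than $1/m$.

\section{Exact recovery on arbitrary graphs}\label{sec:exact}

\subsection{Main result}

For a partition $\cP$ into $N$ parts, an edge joining two parts is \emph{thin} if at most $\sqrt{\log N}$ edges join these two parts. Let $e_{\rm thin}(\cP)$ be the number of thin edges. We refine \eqref{snr} into
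\[
s_+^2=I\cdot\min_{\cP}\frac{e(\cP)+e_{\rm thin}(\cP)}{N\log N},\qquad\text{so that}\quad s^2\leq s_+^2\leq2s^2 .
\]

\begin{thm}\label{thm2}
Fix $q\in(0,1/2)$ and $\eps\in(0,1]$. There is a deterministic procedure, running in time polynomial in $n+|E|$, such that for every multigraph with $s_+^2\geq1+\eps$ and every $x$,
\[
\P[\widehat x\neq\pm x]\leq C_{q,\eps}\,(\kappa\wedge\log n)^{-\eps/2}.
\]
\end{thm}

We compare it with a lower bound, proved by a classical argument. Below, $(G_n)$ is a sequence of multigraphs and $G_n$ has $n$ vertices.

\begin{prop}\label{prop:low}
If some estimator achieves exact recovery on $(G_n)$, then $\kappa\to\infty$, $\liminf s^2\geq1/2$, and $\sum_ae^{-(1+\eps)Id_a}\to0$ for every $\eps>0$.
\end{prop}

\begin{cor}\label{cor:two}
If some estimator achieves exact recovery on $(G_n)$ at noise level $q$, then a polynomial-time procedure achieves it on $(G_n)$ at any noise level $q'$ with $I(q')>2I(q)$.
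\end{cor}

A sequence of simple graphs has \emph{no bottleneck} if, for every $K$, there is a $t$ such that for all large $n$, every cut with at least $t$ vertices on each side has at least $K\log n$ edges.

\begin{cor}\label{cor:sharp}
Let $(G_n)$ be simple graphs with no bottleneck, and let $\eps\in(0,1)$. If $\sum_ae^{-(1-\eps)Id_a}\to0$, exact recovery is achieved in polynomial time. If $\sum_ae^{-(1+\eps)Id_a}\not\to0$, it is impossible.
\end{cor}

\subsection{Discussion}

\noindent{\bf Edge connectivity.}
Since $e(\cP)\geq N\kappa/2$, Theorem~\ref{thm2} gives exact recovery whenever $I\kappa\geq(2+\eps)\log n$. The constant $2$ is optimal. Take a cycle whose edges all have multiplicity $\kappa/2$, with $I\kappa\leq(2-\eps)\log n$. By \eqref{binom} below, with high probability two bundles have a majority of wrong observations. Flipping the arc between them increases the likelihood, so recovery is impossible. For this graph, the threshold is at $s^2=1$.

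\medskip\noindent{\bf Graphs with no bottleneck.}
Corollary~\ref{cor:sharp} treats random and geometric graphs by one criterion. It also covers the hypercube, by the inequality $|\partial S|\geq|S|\log_2(n/|S|)$. There the threshold is $I=\log2$, that is $q=(2-\sqrt3)/4$, and $s^2\leq1/2$ at the threshold. Hence neither of the constants $1/2$ and $1$ can be improved in a statement involving only $s^2$ and $\kappa$.

\medskip\noindent{\bf What is not proved.}
For graphs with bottlenecks, we do not know whether the factor $2$ in Corollary~\ref{cor:two} can always be removed. We do not treat $q\to1/2$. The constants depending on $\eps$ are very large, and we make no claim of practical efficiency.

\section{Outline of the proofs}\label{sec:outline}

\subsection{Outline of the proof of Theorem~\ref{thm1}}

Write $\zeta_e=\theta+\sigma_e$. In terms of the Gram vectors of $X$, the loss with respect to the truth is proportional to a signal term $\theta\cE(f)$ plus a noise term $\sum_e\sigma_e\|\nabla_ef\|^2$. We split $f$ into a smooth part $Pf$ and a rough part $r=f-Pf$.

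\smallskip\noindent{\bf Smooth and cross terms.}
They are bounded in operator norm relative to $\cE$, by a small fraction of the signal. So is the off-diagonal part of the rough term.

\smallskip\noindent{\bf Diagonal term.}
What remains is $\sum_a\sigma(a)r_a^2$, where $\sigma(a)$ is the sum of the noise at $a$. The maximum of the $-\sigma(a)$ is too large. However, they exceed a small multiple of $\theta m$ only on a set $B$ of density $e^{-c\theta^2m}$. In any given direction, at most of order $(\log N)/m$ of these exceedances add up. This is the matrix form of the bound on ordered statistics.

\smallskip\noindent{\bf Conclusion.}
We compare $X$ with the matrix obtained by collapsing all vertices outside $B$ onto one of them. By \eqref{triangle}, the cost on the edges of $B$ is quadratic in the displacement. It is therefore absorbed by the signal.

\subsection{Outline of the proof of Theorem~\ref{thm2}}

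It suffices to decode one pair of vertices with error $N^{-1-\eps/2}$ in a graph on $N$ vertices, to merge this pair, and to repeat. Edges of large multiplicity form reliable links between their ends. The other edges are grouped into diffuse pieces. By Theorem~\ref{thm1}, each piece behaves like one new vertex, joined to its members by reliable links. Each such edge serves both of its ends, which is why thin edges count twice. The graph of links is dense enough to contain a pair joined by many short disjoint paths. Since Theorem~\ref{thm1}(ii) bounds the errors near every vertex, no sample splitting is needed.

\section{Proof of Theorem~\ref{thm1}}\label{sec:p1}

\subsection{A few probabilistic bounds}

We use the following results for independent symmetric $d\times d$ random matrices $Z_i$.

\begin{itemize}
\item[(a)] \cite[Theorem 1.3]{Tropp}. If $\E Z_i=0$ and $Z_i^2\preceq A_i^2$ for deterministic symmetric $A_i$, then
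\[\textstyle\P[\lambda_{\max}(\sum Z_i)\geq y]\leq d\exp\big(-y^2/(8\|\sum A_i^2\|)\big).\]
\item[(b)] \cite[Theorem 3.6]{Tropp}, with $\log(\Id+\Sigma)\preceq\Sigma$. If $t>0$ and $\E e^{tZ_i}\preceq\Id+\Sigma_i$ with $\Sigma_i\succeq0$, then
\[\textstyle\P[\lambda_{\max}(\sum Z_i)\geq y]\leq d\exp\big(-ty+\|\sum\Sigma_i\|\big).\]
\end{itemize}
We also use the following bound.
\begin{itemize}
\item[(c)] \cite[Corollary 3.3]{BvH}. Let $A$ be a symmetric $d\times d$ matrix whose entries are independent up to symmetry, centered, and sub-Gaussian with variance proxies $w_{ab}$. Then
\[\textstyle\E\|A\|\leq C\big(\max_a\sum_bw_{ab}\big)^{1/2}+C\big(\max_{a,b}w_{ab}\log d\big)^{1/2}.\]
\end{itemize}

\subsection{Control of the noise}

Set $\Lambda=\log N$ and $\rho=\eta^{1/3}/m$, so that $\rho\Lambda\leq\eta^{1/3}/\alpha$. The variables $\sigma_e=\zeta_e-\theta$ are centered and lie in an interval of length $2$. Let $E_a^+$ and $E_a^-$ be the sets of edges oriented from $a$ and to $a$. Define
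\[
B^\pm=\Big\{a:\ \sum_{e\in E_a^\pm}\sigma_e<-\theta m/64\Big\},\qquad B=B^+\cup B^-.
\]
The events $\{a\in B^+\}$ are independent, and so are the events $\{a\in B^-\}$. By Hoeffding's inequality, each has probability at most $p=\exp(-\theta^2m/8192)$.

We identify quadratic forms with symmetric operators on the space of real functions modulo constants, with norm $\sqrt{\cE}$. This space has dimension less than $N^2$. For a function $f$, put $g=Pf$ and $r=f-g$. The spectrum of the reversible kernel $P$ lies in $[-1,1]$, and $d_ar_a^2\leq\sum_bw_{ab}(f_a-f_b)^2$ by Jensen's inequality. Hence
\begin{equation}\label{gr}
\cE(g)\leq\cE(f),\qquad\|r\|^2\leq8\,\cE(f)/m .
\end{equation}

\begin{lem}\label{lem:op}
With probability at least $1-4N^{-6}$, every $f$ such that $f=Pf$ on $B$ satisfies
\[\sum_e\zeta_e(\nabla_ef)^2\geq\frac\theta2\,\cE(f).\]
\end{lem}

\noindent{\bf Proof.}
Let $A_{ab}$ be the sum of the $\sigma_e$ over the edges between $a$ and $b$, and let $\sigma(a)=\sum_bA_{ab}$. Then
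\begin{equation}\label{split}
\sum_e\sigma_e(\nabla_ef)^2=\sum_e\sigma_e(\nabla_eg)^2+2\sum_e\sigma_e\nabla_eg\,\nabla_er-r^TAr+\sum_a\sigma(a)r_a^2 .
\end{equation}
Write $\nabla_eg=\langle u_e,f\rangle$. By \eqref{gr} and (D2), we have $\sum_eu_eu_e^T\preceq\Id$ and $\|u_e\|^2\leq4\rho$.

\smallskip\noindent\emph{First term.}
Apply (a) to $Z_e=-\sigma_eu_eu_e^T$ and $A_e=2u_eu_e^T$, for which $\|\sum A_e^2\|\leq16\rho$. With probability at least $1-N^{-6}$, the first term is at least $-C\sqrt{\rho\Lambda}\,\cE(f)$ for all $f$.

\smallskip\noindent\emph{Second term.}
It equals $2\sum_ar_a\langle\xi_a^+-\xi_a^-,f\rangle$, where $\xi_a^\pm=\sum_{e\in E_a^\pm}\sigma_eu_e$. Fix one sign and drop it from the notation. The vectors $\xi_a$ are independent. Put $\Gamma_a=\sum_{e\in E_a}u_eu_e^T$, whose trace is at most $4m\rho$.

For $j\geq1$, the sub-Gaussian moment bound gives $\E\langle\xi_a,f\rangle^{2j}\leq(Cj\langle f,\Gamma_af\rangle)^j$. By Minkowski's inequality over an orthonormal basis, $\E\|\xi_a\|^{2j}\leq(4Cjm\rho)^j$. H\"older's inequality then yields
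\[
\E(\xi_a\xi_a^T)^j=\E\big[\|\xi_a\|^{2j-2}\xi_a\xi_a^T\big]\preceq(Cj)^j(4m\rho)^{j-1}\,\Gamma_a .
\]
Summing the exponential series with $t=c/(m\rho)$, we get $\E\exp(t\xi_a\xi_a^T)\preceq\Id+Ct\,\Gamma_a$. Since $\sum_a\Gamma_a\preceq\Id$, the bound (b) gives
\[\textstyle\|\sum_a\xi_a\xi_a^T\|\leq C(1+m\rho\Lambda)\]
with probability at least $1-N^{-6}$. We use this for both signs. By Cauchy--Schwarz and \eqref{gr}, the second term is at most $C\sqrt{1/m+\rho\Lambda}\,\cE(f)$ in absolute value.

\smallskip\noindent\emph{Third term.}
By (c) and (D1), $\E\|A\|\leq C(\sqrt m+\sqrt{\eta m\Lambda})$. Moreover, $\|A\|$ is a convex $\sqrt{\eta m}$-Lipschitz function of the independent bounded variables $\sigma_e$. It therefore has a sub-Gaussian upper tail with variance proxy $C\eta m$ \cite[Theorem 6.10]{BLM}. So the same bound, with a larger $C$, holds for $\|A\|$ with probability at least $1-N^{-6}$. By \eqref{gr} and $\eta/m\leq\rho$, we get $|r^TAr|\leq C\sqrt{1/m+\rho\Lambda}\,\cE(f)$.

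\smallskip\noindent\emph{Fourth term.}
We have $r=0$ on $B$, and $\sigma(a)\geq-\theta m/32$ outside $B$. By \eqref{gr}, this term is at least $-\theta\cE(f)/4$.

\smallskip
For $\eta$ small and $N$ large, the first three terms together are at least $-\theta\cE(f)/4$. Adding the signal $\theta\cE(f)$ to \eqref{split} gives the result.\qed

\begin{lem}\label{lem:bad}
With probability at least $1-2N^{-6}$, every $f$ satisfies
\[\sum_{a\in B}\sum_bw_{ab}(f_b-\bar f)^2\leq\beta\,\cE(f).\]
\end{lem}

\noindent{\bf Proof.}
Let $Q_a$ be the form $f\mapsto\sum_bw_{ab}(f_b-\bar f)^2$. Writing $f_b-\bar f=r_b+(g_b-\bar f)$ and using (D1), (D2) and \eqref{gr},
\[
Q_a(f)\leq\frac{\eta m}2\|r\|^2+2m\rho\,\cE(f)\leq R\,\cE(f),\qquad R=6\eta^{1/3}.
\]
By (D3), $\sum_aQ_a\preceq\Lambda^6\,\Id$. Let $Z_a=\mathbf 1_{a\in B^+}Q_a$ and $t=\log(1/p)/(2R)$. By convexity, $e^{tQ_a}\preceq\Id+e^{tR}Q_a/R$. Hence $\E e^{tZ_a}\preceq\Id+\sqrt p\,Q_a/R$.

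Since $p\leq N^{-c\theta^2\alpha}$, we have $\sqrt p\,\Lambda^6/R\leq1$ for large $N$. By (b), with probability at least $1-N^{-6}$,
\[
\Big\|\sum_aZ_a\Big\|\leq\frac{9\Lambda}{t}=18R\,\frac{\Lambda}{\log(1/p)}\leq\frac{C\eta^{1/3}}{\theta^2\alpha}.
\]
This is at most $\beta/2$ for small $\eta$. The same argument applies to $B^-$.\qed

\subsection{Conclusion}

We work on the events of the two lemmas, whose intersection has probability at least $1-N^{-5}$. Take for $f$ the indicator of a vertex $b$ in Lemma~\ref{lem:bad}. Since $\bar f\leq1/2$ and $\cE(f)\leq m$, we get $\sum_{a\in B}w_{ab}\leq4\beta m$, which is (ii). Summing over $b$ and using $d_a\geq m/4$ gives $|B|\leq16\beta|F|<|F|/2$.

The set $\mathcal C$ is invariant under $X_{ab}\mapsto x_ax_bX_{ab}$. So we may assume that $x\equiv1$, and then $Y_e=\zeta'_e$. Write $X_{ab}=\langle v_a,v_b\rangle$ with unit vectors $v_a$. Let $f$ be the harmonic extension of $v$ from the complement $B^c$: it equals $v$ on $B^c$ and satisfies $f=Pf$ on $B$. It exists because $F$ is connected and $B^c\neq\emptyset$. Both lemmas apply to $f$, coordinate by coordinate.

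For $a\in B$, the vector $f_a$ is the weighted mean of the values at its neighbors. Hence $\sum_bw_{ab}\|f_b-f_a\|^2\leq\sum_bw_{ab}\|f_b-\bar f\|^2$. By Lemma~\ref{lem:bad}, the edges meeting $B$ thus contribute at most $\beta\cE(f)$ to $\cE(f)$. With Lemma~\ref{lem:op} and $\zeta'\geq\zeta$, this gives
\begin{equation}\label{inside}
\sum_{e\subset B^c}\zeta'_e\|\nabla_ev\|^2\geq(\theta/2-\beta)\,\cE(f).
\end{equation}

Let $o\in B^c$ minimize $\|v_o-\bar f\|$. Put $\pi(a)=a$ on $B$ and $\pi(b)=o$ on $B^c$, and let $X'_{ab}=X_{\pi(a)\pi(b)}$. Then $X'\in\mathcal C$. It agrees with $X$ on $B\times B$ and equals $1$ on $B^c\times B^c$. For $a\in B$ and $b\notin B$, \eqref{triangle} and the choice of $o$ give
\[
|X_{ab}-X'_{ab}|\leq1-X_{bo}=\tfrac12\|v_b-v_o\|^2\leq2\|f_b-\bar f\|^2 .
\]
Near-optimality of $X$, \eqref{inside} and Lemma~\ref{lem:bad} now yield
\[
-\frac{\theta}{50|F|}\leq\sum_{e=ab}\zeta'_e(X_{ab}-X'_{ab})\leq-\frac12\Big(\frac\theta2-\beta\Big)\cE(f)+2\beta\,\cE(f)\leq-\frac\theta5\,\cE(f).
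\]
So $\cE(f)\leq1/(10|F|)$. By Cauchy--Schwarz along a path, $\|v_b-v_{b'}\|^2\leq0.1$, that is $X_{bb'}\geq0.95$, for all $b,b'\notin B$.

Hence the vertex $a_0$ of the rounding step exists. Since $|B|<|F|/2$, it satisfies $|X_{a_0b}|\geq0.9$ for some $b\notin B$. By \eqref{triangle}, $X_{a_0b'}$ has the sign of $X_{a_0b}$ for every $b'\notin B$. This proves (i).\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:p2}

The main step is the following proposition, proved in Section~\ref{sec:pair}.

\begin{prop}\label{prop:pair}
Fix $q$ and $\eps\in(0,1]$. There is an integer $N_1\geq2$ with the following property. Let $H$ be a multigraph on $N\geq N_1$ vertices. Let $W$ be its number of edges, those of multiplicity at most $\sqrt{\log N}$ being counted twice. Assume that $IW\geq(1+\eps)N\log N$.

In polynomial time, one can choose two vertices $u\neq u'$ from $H$ alone, and compute a sign from the observations. This sign equals $x_ux_{u'}$ on an event that depends only on $\zeta$ and has probability at least $1-N^{-1-\eps/2}$.
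\end{prop}

Throughout, $\lambda=\frac12\log\frac{1-q}q$, so that $\E e^{-\lambda\zeta_e}=e^{-I}$.

\subsection{Successive contractions}

Let $N_0=N_1\vee\lfloor I\kappa\wedge\log n\rfloor$ and $H_n=G$. For $N>N_0$, let $H_{N-1}$ be obtained from $H_N$ by merging the pair of Proposition~\ref{prop:pair} and deleting loops. Each $H_N$ is a quotient of $G$, so the proposition applies since $s_+^2\geq1+\eps$. The sequence $(H_N)$ depends only on $G$.

Fix a representative in each merged class. If all previous signs are correct, we know each label relative to its representative. Multiplying the $Y_e$ by these known signs gives observations on $H_N$, with the labels of the representatives and the same noise. By a union bound, all signs are correct except on an event of probability at most $\sum_{N>N_0}N^{-1-\eps/2}\leq(2/\eps)N_0^{-\eps/2}$.

On the last graph, which has at most $N_0$ vertices, we maximize the likelihood exhaustively. This takes polynomial time. It is correct if $\sum_{e\in\partial S}\zeta_e>0$ for every cut of this graph. By Chernoff's bound, this fails with probability at most $2^{N_0}e^{-I\kappa}\leq2^{N_1}(2/e)^{I\kappa}$. Theorem~\ref{thm2} follows.\qed

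\subsection{Decomposition into diffuse pieces}

In a multigraph with degrees at most $m$, the \emph{deficit} of a vertex $a$ is $m-d_a$. A deleted vertex has deficit $m$.

\begin{lem}\label{lem:dec}
Let $\eta$ be small enough, and then $N$ large enough. Consider a multigraph on $n_0\leq N^2$ vertices, with degrees at most $m$, multiplicities at most $\eta m/4$, and total deficit $\Delta_0$. In polynomial time, one can delete edges and vertices so that every remaining component is $(m,\eta,N)$-diffuse and the total deficit is at most $3\Delta_0+C\eta^{1/5}mn_0$.
\end{lem}

\noindent{\bf Proof.}
Put $\phi(j)=\eta^{1/4}/\log^2(e+\eta j)$. In a component $F$, call a non-empty set $S$ \emph{sparse} if $|S|\leq|F|/2$ and $|\partial S|<\phi(|S|)\,m|S|$.

\smallskip\noindent\emph{Finding a sparse set.}
Assume that $F$ satisfies (D1). Order a function as $f_{(1)}\geq f_{(2)}\geq\dots$ Suppose that no set formed by its $j$ largest or $j$ smallest values is sparse. We show that $f$ satisfies the inequalities (D2) and (D3).

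Let $j_0=\lfloor|F|/2\rfloor+1$, and shift $f$ so that $f_{(j_0)}=0$. Let $S_i$ be the set of the $i$ top vertices. For $j<j_0$, put $j'=2j\wedge j_0$. At most $2jm$ edges meet $S_{j'-1}$, so by Cauchy--Schwarz
\[
\phi(2j)\,mj\,\big(f_{(j)}-f_{(j')}\big)\leq\sum_{i=j}^{j'-1}\big(f_{(i)}-f_{(i+1)}\big)|\partial S_i|\leq\sqrt{2jm\,\cE(f)} .
\]
Sum the resulting bounds over $j,2j,4j,\dots$, using $\phi(2^{i}j)\geq\phi(j)/(i+1)^2$. Argue in the same way for the smallest values. The $j$-th largest absolute value of $f$ then satisfies
\[
|f|_{(j)}\leq\frac{C}{\phi(j)}\sqrt{\frac{\cE(f)}{mj}} .
\]
It follows that $m\sum_af_a^2\leq C\eta^{-1/2}(\log N)^5\cE(f)$, which gives (D3) for large $N$. Next, any probability vector $\nu$ with entries at most $\eta$ satisfies
\[
\sum_b\nu_b|f_b|\leq\eta\sum_{j\leq\lceil1/\eta\rceil}|f|_{(j)}\leq C\eta^{1/4}\sqrt{\cE(f)/m}.
\]
Applied to a row of $P$ and to the uniform vector, this gives (D2) for small $\eta$.

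Conditions (D2) and (D3) state that explicit matrices are positive semidefinite. If one of them fails, we find a violating $f$ by linear algebra, and then a sparse set by sorting.

\smallskip\noindent\emph{The procedure.}
If a vertex has degree less than $m/4$, delete it. Otherwise, if a component is not diffuse, find a sparse set $S$ in it and delete $\partial S$. Repeat as long as possible. Each step deletes a vertex or an edge.

Charge each deleted cut equally to the vertices of $S$. The successive sets charging a given vertex at least halve in size. So its total charge is at most $m\eta^{1/4}(\log_2(1/\eta)+C)\leq C\eta^{1/5}m$. Let $\Delta_1$ be $\Delta_0$ plus twice the total size of these cuts. Deleting a vertex lowers the total deficit of the surviving vertices by at least $m/2$. Hence at most $2\Delta_1/m$ vertices are deleted, and the survivors have total deficit at most $\Delta_1$. The total deficit is at most $3\Delta_1$.\qed

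\subsection{Proof of Proposition~\ref{prop:pair}}\label{sec:pair}

Let $\Lambda=\log N$, $\tau=\eps/100$ and $\beta=(\theta/50)\wedge(\tau I/8\lambda)$. We discard edges, keeping for each remaining edge its count of one or two, until
\[
(1+\eps)N\Lambda/I\leq W\leq3N\Lambda/I .
\]
Steps 1 to 3 use only the graph $H$.

\medskip\noindent{\bf Step 1: separating two scales.}
Let $\delta_0=\tau(1\wedge I^{-1})$. Given $\delta_j$, put $\alpha_j=\tau\delta_j$. Choose $\eta_j$ small enough in terms of $q,\tau,\alpha_j$ for Theorem~\ref{thm1}, Lemma~\ref{lem:dec} and the inequalities below. Then put $\delta_{j+1}=\eta_j\alpha_j/4$.

For some $j<\lceil1/\tau\rceil$, at most $\tau W$ edges have multiplicity in $(\delta_{j+1}\Lambda,\delta_j\Lambda]$. Discard them, and write $\alpha=\alpha_j$, $\eta=\eta_j$ and $m=\lceil\alpha\Lambda\rceil$. These $\alpha$ and $\eta$ range over a finite set depending only on $q$ and $\eps$, so $N_1$ can be chosen uniformly.

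Each remaining edge is either \emph{heavy}, with multiplicity at least $m/(2\tau)$, or \emph{light}, with multiplicity at most $\eta m/4$. For large $N$, the edges counted twice are light. Therefore
\begin{equation}\label{count}
|E_{\rm heavy}|+2|E_{\rm light}|\geq(1-\tau)W,\qquad Nm\leq2\tau^2W .
\end{equation}

\medskip\noindent{\bf Step 2: the graph of links.}
Group the heavy edges between each pair of vertices into disjoint bundles of $m$ edges, dropping the remainder. Each bundle is a \emph{heavy link} between the two vertices. There are at least $(1-2\tau)|E_{\rm heavy}|/m$ heavy links.

In the graph of light edges, split each vertex into copies of degree $m$, the last one possibly of smaller degree. A copy has the label of its vertex. The number $n_0$ of copies satisfies $2|E_{\rm light}|\leq n_0m\leq3W$, and the total deficit is at most $Nm$. In particular $n_0\leq N^2$ for large $N$.

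Apply Lemma~\ref{lem:dec}. By \eqref{count}, for small $\eta$ the final deficit is at most $7\tau^2W$. So all but $7\tau W/m$ copies keep at least $(1-\tau)m$ edges. For each resulting piece, create a new vertex, its \emph{hub}. Each copy that kept at least $(1-\tau)m$ edges defines a \emph{star link}, between its original vertex and the hub of its piece. The edges of this link are the remaining edges at the copy.

By \eqref{count}, there are at least $(1-10\tau)W/m$ links in total. Each piece has at least $1/\eta$ copies. So the number of hubs is at most $\eta n_0\leq9\eta N/(I\alpha)\leq\tau N/2$.

\medskip\noindent{\bf Step 3: short disjoint paths.}
Let $\ell=\lceil\Lambda^2\rceil$ and $k=\lfloor(1-12\tau)W/(Nm)\rfloor$. Then
\begin{equation}\label{k}
k\leq3/(I\alpha),\qquad Ikm\geq(1-13\tau)(1+\eps)\Lambda .
\end{equation}
Start with $k$ empty layers and process the links one by one. Put a link in the first layer in which its ends are not already joined by a path of at most $\ell$ links. If there is no such layer, call the link \emph{spare}.

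Each layer has girth larger than $\ell+1$. A graph with average degree $\bar d\geq2$ and girth $\gamma$ has at least $(\bar d-1)^{\lfloor(\gamma-1)/2\rfloor}$ vertices \cite{AHL}. Hence each layer has average degree at most $2+o(1)$, and at most $(1+\tau)N$ links for large $N$. The layers hold at most $(1-11\tau)W/m$ links, so at least $\tau W/m$ links are spare. The ends of a spare link are joined by $k$ link-disjoint simple paths, each with at most $\ell$ links.

If a heavy link is spare, let $u,u'$ be its ends. Otherwise, we claim that some hub has spare links to two distinct vertices, which we call $u,u'$. Indeed, consider the copies of one vertex in a piece $F$. They are pairwise non-adjacent and each has degree at least $m/4$. Every other copy sends them at most $\eta m/4$ edges in total. So there are at most $\eta|F|$ of them. If the claim failed, there would be at most $\eta n_0\leq3\eta W/m<\tau W/m$ spare links, a contradiction.

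\medskip\noindent{\bf Step 4: decoding a spare link.}
Solve and round \eqref{sdp} on every piece. Let $\mathcal A$ be the event that the conclusions of Theorem~\ref{thm1} hold on all pieces. It has probability at least $1-N^{-3}$. On $\mathcal A$, give each hub $h$ the label $x_h$ for which $\widehat x_b=x_hx_b$ on its piece, outside $B$.

Fix a spare link, with ends $y,y'$, and its $k$ paths. From each link on these paths, remove the edges that it shares with another link on these paths. Only star links with the same hub can share edges, and two of them share at most $\eta m/4$. The paths contain at most $2k$ links at each hub. By \eqref{k}, $k\eta\leq\tau$ for small $\eta$. So the links $L$ keep pairwise disjoint deterministic edge sets $E_L$, with $|E_L|\geq(1-2\tau)m$. Put
\[
T_L=\sum_{e\in E_L}Y_e\quad\text{(heavy link)},\qquad T_L=\sum_{e=ab\in E_L}Y_e\,\widehat x_b\quad\text{(star link of the copy $a$)}.
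\]
Let $T_L^\circ$ be $T_L$ multiplied by the labels of the two ends of $L$. Let $Z_L=\sum_{e\in E_L}\zeta_e$. By Theorem~\ref{thm1}, on $\mathcal A$ we have $T_L^\circ\geq Z_L-8\beta m$.

For a path $\gamma$, define
\[T_\gamma=\Big(\prod_{L\in\gamma}\mathrm{sign}\,T_L\Big)\min_{L\in\gamma}|T_L|.\]
We estimate $x_yx_{y'}$ by the sign of $\sum_\gamma T_\gamma$.

The product $x_yx_{y'}T_\gamma$ is given by the same formula with $T_L^\circ$ in place of $T_L$. It is at least $\min_LT_L^\circ$. This is clear if it is non-negative. If it is negative, some $T_L^\circ$ is negative, and the product is at least $-|T_L^\circ|=T_L^\circ$. Hence, on $\mathcal A$, the estimate is correct unless
\begin{equation}\label{fail}
\sum_\gamma\min_{L\in\gamma}Z_L\leq8\beta mk .
\end{equation}
The $k$ terms are independent, and
\[\E\exp\Big(-\lambda\min_{L\in\gamma}Z_L\Big)\leq\sum_{L\in\gamma}\E e^{-\lambda Z_L}\leq\ell\,e^{-(1-2\tau)Im}.\]
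By Markov's inequality, $8\lambda\beta\leq\tau I$ and \eqref{k}, the event \eqref{fail} has probability at most
\[
\ell^k\,e^{-(1-3\tau)Ikm}\leq\ell^k\,N^{-1-2\eps/3}.
\]

The product $x_ux_{u'}$ is obtained from one spare heavy link, or from two spare star links with the same hub. Since $k$ is bounded, $\ell^k=N^{o(1)}$. The total failure probability is at most $N^{-3}+2\ell^kN^{-1-2\eps/3}\leq N^{-1-\eps/2}$ for large $N$. All the events involved depend only on $\zeta$.\qed

\appendix
\section{Lower bound and corollaries}

In this appendix, constants may depend on $q$.

\medskip\noindent{\bf Proof of Proposition~\ref{prop:low}.}
Maximum likelihood minimizes the error probability under the uniform prior, so its error tends to zero. In particular $G_n$ is connected for large $n$. Maximum likelihood fails whenever $\sum_{e\in\partial S}\zeta_e<0$ for some $S$. If $|\partial S|=d\geq1$ and $j=\lfloor d/2\rfloor+1$, this event has probability at least
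\begin{equation}\label{binom}
\binom djq^j(1-q)^{d-j}\geq\frac{c\,e^{-Id}}{d+1}.
\end{equation}
Hence $\kappa\to\infty$.

Take $n$ so large that the error is below $1/2$. Fix a partition into $N$ parts, and let $M_d$ be the number of parts with $d$ outgoing edges. At least $M_d/(d+1)$ of these parts are pairwise non-adjacent, and their failure events are independent. By \eqref{binom},
\[
M_d\leq C(d+1)^2e^{Id}.
\]
For the partition into singletons, this gives $\sum_ae^{-(1+\eps)Id_a}\leq C\sum_{d\geq\kappa}(d+1)^2e^{-\eps Id}\to0$.

For a general partition and $\eps\in(0,1)$, at most $C(\log N)^3N^{1-\eps}$ parts have $Id\leq(1-\eps)\log N$. So $2Ie(\cP)\geq(1-\eps)^2N\log N$ once $N$ exceeds a constant depending on $\eps$. For bounded $N$, we use $e(\cP)\geq N\kappa/2$ and $\kappa\to\infty$. Thus $\liminf s^2\geq1/2$.\qed

\noindent{\bf Proof of Corollary~\ref{cor:two}.}
By Proposition~\ref{prop:low}, $\kappa\to\infty$, and at level $q'$ we have $\liminf s^2\geq I(q')/(2I(q))>1$. Apply Theorem~\ref{thm2}.\qed

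\noindent{\bf Proof of Corollary~\ref{cor:sharp}.}
The negative part is in Proposition~\ref{prop:low}. For the positive part, let $t$ correspond to $K=16/(I\eps)$, and take $n$ so large that $\sum_ae^{-(1-\eps)Id_a}\leq1$.

Call a set \emph{small} if it has fewer than $t$ vertices. A small set containing $a$ has at least $d_a-t$ outgoing edges. Since $\min_ad_a\to\infty$ and there is no bottleneck, $\kappa\to\infty$. As above, this handles partitions with a bounded number of parts.

Now let $N$ be large. If at least $\eps N/4\geq2$ parts are not small, each of them has at least $K\log n$ outgoing edges. Then $Ie(\cP)\geq2N\log N$.

Otherwise there are $N'\geq(1-\eps/4)N$ small parts. Choose a vertex $a_i$ in each. By Jensen's inequality, $(1-\eps)I\sum_id_{a_i}\geq N'\log N'$. Edges between two small parts are thin, because $t^2\leq\sqrt{\log N}$. Therefore
\[
I\big(e(\cP)+e_{\rm thin}(\cP)\big)\geq I\sum_i(d_{a_i}-t)\geq(1+\eps/2)N\log N
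\]
for large $N$. So $s_+^2\geq1+\eps/2$ for large $n$, and Theorem~\ref{thm2} applies.\qed

\end{document}
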